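\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\gft}{\mathrm{gft}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\title{Sharp Regret Between Fairness and Efficiency\\ in Repeated Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{BCC26} studied repeated bilateral trade in which a trade is scored by the H\"older mean of order $\lambda\in(0,1]$ of the two traders' gains. For independent valuations with densities at most $L$, they obtained regret $O(L^{8/3}\lambda^{-16/3}T^{2/3}\log^{1/3}T)$ when $\lambda<1/2$, and $O(LT^{2/3}\log T)$ when $1/2\le\lambda<1$. We give one algorithm for all $\lambda\in(0,1]$, with regret
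\[
O\bigl(T^{2/3}(1+2^{-1/\lambda}\log^{1/3}L)\bigr)
\]
and a universal constant. The algorithm does not know $L$. The densities may even be unbounded, in which case an entropy replaces $\log L$. For $L\ge20$ and $T\ge(C/\lambda)^{3/\lambda}\log L$, we prove a lower bound that matches in all three parameters. For arbitrary independent valuations, we show that the minimax regret is $\Theta(T^{2/3}+4^{-1/\lambda}T)$, again with universal constants. Thus, as the objective approaches Nash fairness, the cost of irregular valuations vanishes exponentially in $1/\lambda$. The algorithm is an optimistic search on a tree of approximate medians, in which samples are shared across prices. The constant $4^{-1/\lambda}$ comes from a Wiener--Hopf factorization.
\end{abstract}

\section{Introduction}

In each round $t$ of repeated bilateral trade, a learner offers a price $P_t\in[0,1]$ to a new seller and a new buyer, whose valuations $S_t,B_t\in[0,1]$ are independent and hidden. It sees only their answers $Y_t=\I\{S_t\le P_t\}$ and $Z_t=\I\{P_t\le B_t\}$. If both accept, the learner is credited with $M_\lambda(P_t-S_t,B_t-P_t)$, where
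\[
M_\lambda(x,y)=\Bigl(\frac{x^\lambda+y^\lambda}{2}\Bigr)^{1/\lambda}.
\]
The order $\lambda=1$ measures efficiency, and the limit $M_0(x,y)=\sqrt{xy}$ is Nash fairness.

For $\lambda\le0$, regret $\widetilde O(T^{2/3})$ is attainable for all independent valuations \citep{BCK26}. For $\lambda\in(0,1]$, \citet{BCC26} proved that the regret is linear in general, and $\widetilde\Theta(T^{2/3})$ when both valuations have densities at most $L$. Their upper bounds exceed their lower bound by a power of $\log T$ and a power of $L$. They also diverge as $\lambda\downarrow0$, although no density assumption is needed at $\lambda=0$. We determine how the regret depends on $T$, $L$ and $\lambda$.

\subsection{Contributions}

The results are expressed through
\[
\beta:=M_\lambda(0,1)=2^{-1/\lambda},
\]
the score of a unit surplus that goes entirely to one trader. Throughout, $C$ and $c$ are positive universal constants, which may change between occurrences, and $\asymp$ means equality up to such constants.

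First, we prove the upper bound $CT^{2/3}(1+\beta\log^{1/3}L)$ for all $\lambda\in(0,1]$, $L\ge1$ and $T\ge1$ (Theorem~\ref{thm:upper}). It improves both upper bounds of \citet[Sections~2.2 and~2.3]{BCC26}. There is no factor $\log T$, the dependence on $L$ is logarithmic, and the bound decreases as $\lambda\downarrow0$. The algorithm takes only $T$ and $\lambda$ as inputs, and the theorem covers all densities of finite entropy.

Second, we prove a matching lower bound (Theorem~\ref{thm:lower}). The leading coefficient of $T^{2/3}$ in the minimax regret is therefore of order $1+2^{-1/\lambda}\log^{1/3}L$. In particular, the density bound does not affect the order of the regret until $\log L$ exceeds $8^{1/\lambda}$.

Third, without any density assumption, we show that the minimax regret is of order $T^{2/3}+4^{-1/\lambda}T$ (Theorem~\ref{thm:linear}). The coefficient of $T$ is $\beta^2$, although the reward has jumps of order $\beta$. For comparison, the coefficient in the linear lower bound of \citet[Section~3]{BCC26} is at most $\lambda^{2/\lambda}4^{-1/\lambda}$ when $\lambda<1$, and that paper gives no upper bound in this setting.

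For each fixed $\lambda$, our bounds match for all $T\ge32$ and $L\ge20$. There is one window, in which $L$ is exponential in $T$, where we do not determine the dependence on $\lambda$. It is described in Section~\ref{sec:conclusion}.

\subsection{Techniques and challenges}

The expected reward at a price $p$ is an integral of the two acceptance probabilities against a kernel that is singular at $p$. Estimating it at many prices takes many samples. We pay for them with the total variation of the expected reward, which is at most $2$ for every instance. Samples are organized in dyadic blocks, and a block is sampled only when a promising price lies next to it. At each scale, the regret of the sampled blocks is then controlled by a telescoping sum. This needs no Lipschitz constant and no case distinction at $\lambda=1/2$.

The density matters only for the part of the reward that can jump, and this part has weight $\beta$. We handle it by cutting intervals at approximate medians of the valuations, found by noisy binary search. At accuracy $\eps$ there are about $\beta/\eps$ searches. Each takes about $(\beta/\eps)^2\log L$ rounds, at regret $\eps$ per round. Balancing the total $\beta^3\eps^{-2}\log L$ against $T\eps$ gives the rate.

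The lower bound forces the learner to run these searches. It needs an instance whose expected reward is exactly constant on an interval, with constants that do not degrade with $\lambda$. We obtain one from a Volterra equation, and hide in it many decoys and one needle.

Without densities, a heavy atom creates a large jump, but it also makes nearby prices attractive. To quantify this, we write $M_\lambda(\cdot,1)/\beta$ as a renewal function and use the associated symmetric random walk. Perturbing any price by one step of this walk loses at most $C\beta^2$ in expectation. A fixed-point construction shows that a loss of this order is unavoidable.

\subsection{Model and objectives}

The pairs $(S_t,B_t)$ are independent copies of $(S,B)\sim\nu=\nu_S\otimes\nu_B$. Let $\cD_\infty$ be the set of all product laws on $[0,1]^2$, and let $\cD_L$ consist of those whose marginals have densities at most $L$. Set
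\[
\gft(p,s,b)=\I\{s\le p\le b\}M_\lambda(p-s,b-p),\qquad G(p)=\E[\gft(p,S,B)],\qquad G^\star=\sup_pG(p).
\]
The regret of a randomized strategy $\alpha$ and the minimax regret are
\[
R^\nu_\lambda(\alpha,T)=\E\sum_{t=1}^T\bigl(G^\star-G(P_t)\bigr),\qquad
R^\star_\lambda(T,L)=\inf_\alpha\sup_{\nu\in\cD_L}R^\nu_\lambda(\alpha,T).
\]
When the marginals have densities $f_S$ and $f_B$, let $\bar f=(f_S+f_B)/2$ and define
\[
\cH(I)=\int_I(1+\bar f\log_+\bar f),\qquad \cH_\nu=\cH([0,1]).
\]
We have $\cH_\nu\le1+\log L$ on $\cD_L$. The entropy $\cH_\nu$ is also finite for many unbounded densities, including those of all Beta laws.

\subsection{Related work}

The closest work is \citet{BCC26}. We use two of its results: the representation \eqref{eq:rep}, and the lower bound
\begin{equation}\label{eq:old}
R^\star_\lambda(T,L)\ge T^{2/3}/12800\qquad(0<\lambda\le1,\ L\ge20,\ T\ge32)
\end{equation}
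from its Section~2.4. The idea of sampling more densely near promising prices also comes from that paper. Fair objectives were introduced by \citet{BCCC24} for $\lambda=-\infty$, and extended to all $\lambda\le0$ by \citet{BCK26}.

For $\lambda=1$, \citet{CCCFL24} proved a bound $O(T^{2/3})$ whose constant is polynomial in the density bound. They split the reward into a part learned globally and a part learned by posting the price itself, and they gave the needle-in-a-haystack lower bound. We use both ideas.

Our tree search follows the optimistic principle of \citet{BMSS11} and \citet{Munos11}. We remove logarithms by tuning confidence levels to the final accuracy, as in the MOSS algorithm \citep{AB09}. The median search is a variant of the probabilistic bisection of \citet{Horstein63}; see \citet{KK07} for the complexity of noisy binary search. The random walk in Lemma~\ref{lem:smooth} is built from prescribed Wiener--Hopf factors with decreasing densities, as in the work of \citet{Vigon02}.

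\section{Main regret results under bounded densities}

\subsection{Representation lemma}

Write $M=M_\lambda$ and
\[
\phi(x)=M(x,1),\qquad\omega(x)=\phi(x)-\beta,\qquad H=\partial_1\partial_2M=\tfrac{1-\lambda}4M(x,y)^{1-2\lambda}(xy)^{\lambda-1}.
\]
For real $p$, let $F(p)=\Prob(S\le p)$ and $F^\circ(p)=\Prob(B\ge p)$. For $u\in[0,1]$, let $F_p(u)=F(p-u)$ and $F_p^\circ(u)=F^\circ(p+u)$. Define
\[
\cB(f,g)=\beta f(0)\int_0^1g+\beta g(0)\int_0^1f+\int_0^1\!\!\int_0^1H(u,v)f(u)g(v)\dd u\dd v .
\]
The representation lemma of \citet[Section~2.1]{BCC26} states that, for $x,y\ge0$ and $p\in[0,1]$,
\begin{equation}\label{eq:rep}
M(x,y)=\beta(x+y)+\int_0^x\!\!\int_0^yH,\qquad G(p)=\cB(F_p,F_p^\circ).
\end{equation}
We control $G$ through three nondecreasing functions,
\[
Q=F-F^\circ,\qquad W(p)=\int_0^1\phi'(u)\bigl(F_p(u)-F_p^\circ(u)\bigr)\dd u,\qquad V=W+\beta Q .
\]
For an interval $I$ with endpoints $a\le b$, we write $V(I)=V(b)-V(a)$, and similarly $Q(I)$ and $W(I)$. We measure errors in the seminorm
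\[
\|f\|=\sup\Bigl\{\Bigl|\int_0^1kf\Bigr|:\ k\text{ nonincreasing},\ 0\le k\le\phi'\Bigr\}.
\]

\begin{lemma}[Variation and stability; proved in Appendix~\ref{app:basic}]\label{lem:basic}
Let $\nu\in\cD_\infty$.
\begin{enumerate}[label=(\alph*),nosep]
\item For $0\le p\le q\le1$, we have $|G(q)-G(p)|\le V(q)-V(p)\le2$.
\item For real $p$ and $h\ge0$, both $\int_0^1\phi'\,(F_{p+h}-F_p)$ and $\int_0^1\phi'\,(F^\circ_p-F^\circ_{p+h})$ are at most $\omega(h)$. In particular, $W(I)\le2\omega(|I|)$.
\item For measurable $f,g,f_1,g_1:[0,1]\to[0,1]$,
\[
\Bigl|\cB(f_1,g_1)-\cB(f,g)-\beta(f_1-f)(0)\int_0^1g-\beta(g_1-g)(0)\int_0^1f\Bigr|\le\|f_1-f\|+\|g_1-g\|.
\]
\item For $0<u\le1$, we have $\omega(u)\le2\exp\bigl(-\frac13\sqrt{\log(1/u)}\bigr)$.
\end{enumerate}
\end{lemma}

Part (d) holds uniformly in $\lambda$, and this is the source of our universal constants.

\subsection{One algorithm for \texorpdfstring{$0<\lambda\le1$}{0 < lambda <= 1}}

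\subsubsection{Preliminaries}

Let $\eps_m=2(3/4)^m$ for $m\ge0$. Let $m_T$ be the first $m$ with $\eps_m\le T^{-1/3}$, and set
\[
\eps=\eps_{m_T}\asymp T^{-1/3},\qquad\ell_m=3\bigl(1+(m_T-m)_+\bigr),\qquad n=\lceil T^{2/3}\rceil .
\]
The algorithm can \emph{query} a price $p$, as explained in Section~\ref{sec:est}. A query returns an estimate $\widehat W(p)$ of $W(p)$. It also returns a function $\widehat G(p;\cdot,\cdot)$, which turns the feedback $(Y,Z)$ obtained by posting $p$ into an estimate of $G(p)$.

\subsubsection{The algorithm}

The algorithm grows a tree. Each node $x$ has a level, a closed interval $I_x$ and an index $U_x$. The run ends as soon as $T$ prices have been posted.

\begin{algo}[Optimistic median tree]\label{alg:main}
The inputs are $T$ and $\lambda$. The root has level $0$, interval $[0,1]$ and index $1$. Repeatedly take an unprocessed node $x$ of largest index, with level $m$ and $I_x=[a,b]$, and process it as follows.
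\begin{enumerate}[nosep]
\item \emph{Evaluation.} Query $a$. Post $a$ for $\lceil\ell_m\eps_m^{-2}\rceil$ rounds, and let $\widehat g_x$ be the average of $\widehat G(a;Y_t,Z_t)$ over these rounds.
\item \emph{Smooth cut, if $m<m_T$.} Query $b$. If $\widehat W(b)-\widehat W(a)\le\eps_m/2$, make no cut. Otherwise, bisect $[a,b]$ for $T$ steps. At each step, query the midpoint and keep a half $[a',b']$ with
$\widehat W(a')\le\frac12(\widehat W(a)+\widehat W(b))\le\widehat W(b')$.
Cut at the midpoint of the last interval.
\item \emph{Median cut, if $m<m_T$.} Run Algorithm~\ref{alg:median} on $[a,b]$ with $\eta=\eps_m/(12\beta)$ and $\ell=\ell_m$.
\item \emph{Children.} If $m<m_T$, the children of $x$ are the closed pieces of $I_x$ determined by the cuts. There are one, two or three of them. If $m\ge m_T$, the only child has interval $\{a\}$. Each child has level $m+1$ and index $\widehat g_x+3\eps_m$.
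\end{enumerate}
\end{algo}

The median cut uses the fact that posting $p$ gives the unbiased estimate $Y-Z\in[-1,1]$ of $Q(p)$.

\begin{algo}[Median cut]\label{alg:median}
The inputs are $I=[a,b]$ with $a<b$, $\eta>0$ and $\ell\ge1$. Post $a$ and $b$ for $\lceil8\ell/\eta^2\rceil$ rounds each. If the resulting estimate of $Q(I)$ is at most $2\eta$, make no cut. Otherwise, start with the weight function $1$ on $I$ and an empty list. For $t=1,2,\dots$, do the following.
\begin{enumerate}[nosep]
\item Let $p$ split the total weight in half. Post $a$, $p$ and $b$ for $\lceil40/\eta^2\rceil$ new rounds each. Let $\widehat D$ be the resulting estimate of $D(p):=Q(p)-\frac12(Q(a)+Q(b))$.
\item If $\widehat D>2\eta$, halve the weight to the right of $p$. If $\widehat D<-2\eta$, halve the weight to the left of $p$. Otherwise, append $p$ to the list.
\item If the list has at least $t/2+\ell$ entries, counting repetitions, stop and cut at a median entry.
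\end{enumerate}
\end{algo}

\subsubsection{The estimation procedure}\label{sec:est}

For each $j\ge0$ with $(j+1)^4\le n$, let $n_j=\lceil n/(j+1)^4\rceil$. The \emph{blocks} of depth $j$ are the intervals $[i2^{-j},(i+1)2^{-j})$, $0\le i<2^j$. To \emph{open} a block, split it into $n_j$ equal cells and post the left endpoint of each cell once. On that cell, define the functions $y_j$ and $z_j$ to equal the observed bits $Y$ and $Z$. We set $y_j=z_j=0$ outside $[0,1)$, and also everywhere when $(j+1)^4>n$. A block is opened at most once, and its data are kept for the whole run.

A query at $p$ opens, at each depth $j$ with $(j+1)^4\le n$, the unopened blocks that meet $[p-2^{-j},p+2^{-j}]$. These data determine
\[
\widehat F_p(u)=y_j(p-u),\qquad\widehat F^\circ_p(u)=z_j(p+u)\qquad(2^{-j-1}<u\le2^{-j},\ j\ge0).
\]
The query returns $\widehat W(p)=\int_0^1\phi'\,(\widehat F_p-\widehat F^\circ_p)$ and
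\[
\widehat G(p;y,z)=\beta y\int_0^1\widehat F^\circ_p+\beta z\int_0^1\widehat F_p+\int_0^1\!\!\int_0^1H(u,v)\widehat F_p(u)\widehat F^\circ_p(v)\dd u\dd v .
\]
The last quantity lies in $[0,1]$ when $y,z\in[0,1]$, because $\cB(1,1)=1$.

\subsubsection{Regret upper bound}

\begin{theorem}[Regret upper bound; proved in Appendix~\ref{app:upper}]\label{thm:upper}
Let $\lambda\in(0,1]$ and $T\ge1$, and let $\alpha$ be Algorithm~\ref{alg:main}. For every product law $\nu$ whose marginals have densities,
\[
R^\nu_\lambda(\alpha,T)\le C\,T^{2/3}\bigl(1+2^{-1/\lambda}\cH_\nu^{1/3}\bigr).
\]
In particular, $R^\nu_\lambda(\alpha,T)\le CT^{2/3}(1+2^{-1/\lambda}\log^{1/3}L)$ for all $L\ge1$ and $\nu\in\cD_L$.
\end{theorem}

\subsection{Lower bound under bounded densities}

\begin{theorem}[Lower bound; proved in Appendix~\ref{app:lower}]\label{thm:lower}
There is a universal $c_0>0$ such that, for all $\lambda\in(0,1]$, $20\le L<\infty$ and $T\ge32$,
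\[
R^\star_\lambda(T,L)\ge c\,T^{2/3}+c\,2^{-1/\lambda}\min\bigl\{T^{2/3}\log^{1/3}L,\ (c_0\lambda)^{1/\lambda}T\bigr\}.
\]
\end{theorem}

Together with the trivial bound $R^\star_\lambda(T,L)\le T$, the two theorems give the following.

\begin{corollary}[Minimax regret]\label{cor:minimax}
Let $\lambda\in(0,1]$, $20\le L<\infty$ and $T\ge32$. If $\log L\le\max\{8^{1/\lambda},(c_0\lambda)^{3/\lambda}T\}$, then
\[
R^\star_\lambda(T,L)\asymp T^{2/3}\bigl(1+2^{-1/\lambda}\log^{1/3}L\bigr).
\]
Without this condition, $R^\star_\lambda(T,L)$ equals $\min\{T,T^{2/3}\log^{1/3}L\}$ up to factors that depend only on $\lambda$.
\end{corollary}

\section{Sharp linear regret without bounded density}

\begin{theorem}[Arbitrary independent valuations; proved in Appendix~\ref{app:linear}]\label{thm:linear}
For all $\lambda\in(0,1]$ and $T\ge32$,
\[
R^\star_\lambda(T,\infty)\asymp T^{2/3}+4^{-1/\lambda}T .
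\]
The same holds for $R^\star_\lambda(T,L)$ when $\log L\ge C_0T$, where $C_0$ is universal. Moreover, $R^\star_\lambda(T,\infty)\ge4^{-1/\lambda}T/128$ for all $T\ge1$.
\end{theorem}

The upper bound rests on the next lemma. It says that no price beats a suitable random perturbation of itself by more than $C\beta^2$, whatever the valuations are.

\begin{lemma}[Smoothing; proved in Appendix~\ref{app:smooth}]\label{lem:smooth}
For each $\lambda\in(0,1]$ there is a real random variable $\Xi$ such that $\Prob(\Xi\in J)\le2\omega(|J|)/\beta$ for every bounded interval $J$, and
\[
\gft(p,s,b)\le\E[\gft(p+\Xi,s,b)]+C\beta^2\qquad\text{for all }p,s,b\in[0,1].
\]
\end{lemma}

\section{Conclusions}\label{sec:conclusion}

Up to universal constants, the leading coefficient of the minimax regret is $1+2^{-1/\lambda}\log^{1/3}L$ under bounded densities, and $4^{-1/\lambda}$ without them. The second formula quantifies the phase transition at $\lambda=0$ found by \citet{BCC26}. With arbitrary independent valuations, the regret stays of order $T^{2/3}$ until $T\asymp64^{1/\lambda}$, and is linear afterwards.

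We have not obtained a formula with universal constants for every triple $(T,L,\lambda)$. In the window $\max\{8^{1/\lambda},(c_0\lambda)^{3/\lambda}T\}<\log L<C_0T$, our bounds agree only up to a factor that depends on $\lambda$. Finding that factor is an open problem.

\section*{AI Disclosure}

This paper was written by an AI system. Its proofs have not been independently verified.

\appendix

\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

We first record some facts that are used throughout. The mean $M$ is symmetric, concave, nondecreasing and homogeneous of degree one, and it is nondecreasing in $\lambda$. In particular, $M(x,y)\ge\sqrt{xy}$. Also $\phi^\lambda\ge1/2$, $\phi(2x)\le2\phi(x)$ and $\partial_1M=\frac12M^{1-\lambda}x^{\lambda-1}$. By \eqref{eq:rep} and $H\ge0$,
\begin{equation}\label{eq:marginal}
\beta+\int_0^1H(u,v)\dd v=\phi'(u),\qquad\partial_1M(x,y)\le\phi'(x)\quad(y\le1).
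\end{equation}
The kernel $H$ is nonincreasing in each variable. Indeed, it vanishes if $\lambda=1$. Otherwise,
\[
u\,\partial_u\log H(u,v)=\lambda-1+(1-2\lambda)\frac{u^\lambda}{u^\lambda+v^\lambda},
\]
which lies between $\lambda-1$ and $-\lambda$.

\paragraph{(a)} The bilinear form $\cB$ is nonnegative on nonnegative functions, and $\cB(f,1)=\cB(1,f)=\beta f(0)+\int_0^1\phi'f$ by \eqref{eq:marginal}. Hence
\[
|G(q)-G(p)|\le\cB(F_q-F_p,1)+\cB(1,F^\circ_p-F^\circ_q)=V(q)-V(p)\le2\cB(1,1)=2 .
\]

\paragraph{(b)} The first integral equals $\E\int_0^1\phi'(u)\I\{p-S<u\le p+h-S\}\dd u$. Since $\phi'$ is nonincreasing, this is at most $\int_0^h\phi'=\omega(h)$. The second integral is symmetric.

\paragraph{(c)} The expression inside the absolute value equals $\int_0^1k_1(f_1-f)+\int_0^1k_2(g_1-g)$, where
\[
k_1(u)=\beta g_1(0)+\int_0^1H(u,v)g_1(v)\dd v,\qquad k_2(v)=\beta f_1(0)+\int_0^1H(u,v)f(u)\dd u .
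\]
Both functions are nonincreasing, and they lie between $0$ and $\phi'$ by \eqref{eq:marginal}.

\paragraph{(d)} Write $u=e^{-t}$, and note that $(1+e^{-1})/2\le e^{-1/3}$. If $t\le1$, the claim follows from $\omega(u)\le1$. If $1\le t\le\lambda^{-2}$, then
\[
\omega(u)\le M_{1/\sqrt t}(u,1)=\Bigl(\frac{1+e^{-\sqrt t}}2\Bigr)^{\sqrt t}\le e^{-\sqrt t/3}.
\]
If $t\ge\lambda^{-2}$, then $z=u^\lambda\le e^{-\sqrt t}\le e^{-1}$, and the mean value theorem gives
\[
\omega(u)\le\frac z{2\lambda}\Bigl(\frac{1+z}2\Bigr)^{1/\lambda-1}\le\frac z{2\lambda}e^{-(1/\lambda-1)/3}\le\frac32e^{-2/3}z\le e^{-\sqrt t}.\tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

We may assume $\cH_\nu<\infty$. We analyze the queries and the median cut first, then the tree, and finally the regret.

Draw in advance an independent valuation pair for each cell of each block. Draw also an independent infinite sequence of pairs for each possible node address in the ternary tree. Each pair is used at most once, so this does not change the law of the run. The functions $y_j,z_j$ are now defined everywhere. Processing all nodes defines an infinite random tree, and the actual run processes part of it.

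The proof uses the independence of different rounds and the means $F(p),F^\circ(p)$ of the two bits. It never uses the independence of the two bits within a round. This will matter in Appendix~\ref{app:rounding}.

\subsection{Accuracy of the queries}

Let $\overline G(p)=\widehat G(p;F(p),F^\circ(p))$. Given the block data, this is the mean of $\widehat G(p;Y,Z)$ when $p$ is posted.

\begin{lemma}[Uniform accuracy]\label{lem:query}
There is a function $\zeta$ of the block data such that $\zeta\ge\eps+2\omega(2^{-T})$, $\E\zeta^3\le C\eps^3$, and
\[
|\widehat W(p)-W(p)|\le\zeta,\qquad|\overline G(p)-G(p)|\le\zeta\qquad\text{for all }p\in[0,1].
\]
\end{lemma}

\begin{proof}
Let $2^{-j}\delta_j$ be the supremum of $|\int_J(y_j-F)|$ and $|\int_J(z_j-F^\circ)|$ over all intervals $J$ contained in a dyadic subinterval of $[0,1)$ of length $2^{-j}$.

Suppose that $(j+1)^4\le n$. Let $\Sigma_j$ be the largest absolute partial sum of the centered bits of a block, taken over both types of bits and all blocks of depth $j$. Consider an initial segment of a block. Its incomplete cell contributes at most $2^{-j}/n_j$ to the integral. The Riemann sum error is also at most $2^{-j}/n_j$, because $F$ and $F^\circ$ are monotone. Every $J$ is a difference of two initial segments, so $\delta_j\le2(\Sigma_j+2)/n_j$. Hoeffding's maximal inequality and a union bound give $\Prob(\Sigma_j\ge t\sqrt{n_j})\le2^{j+2}e^{-2t^2}$. Therefore
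\[
(\E\delta_j^3)^{1/3}\le C\sqrt{(j+1)/n_j}\le C(j+1)^3/\sqrt n .
\]
If $(j+1)^4>n$, the last bound holds because $\delta_j\le1$.

Now let $k$ be nonincreasing with $0\le k\le\phi'$. On $(2^{-j-1},2^{-j}]$ we have $k=\int_0^{\phi'(2^{-j-1})}\I\{k>t\}\dd t$. Each level set there is an interval, and its image under $u\mapsto p-u$ meets at most two dyadic intervals of length $2^{-j}$. This range of $u$ thus contributes at most
\[
2^{1-j}\delta_j\phi'(2^{-j-1})\le4\delta_j\omega(2^{-j})
\]
to $|\int_0^1k(\widehat F_p-F_p)|$. The same holds for the buyer, so
\[
\|\widehat F_p-F_p\|+\|\widehat F^\circ_p-F^\circ_p\|\le\zeta:=\eps+2\omega(2^{-T})+8\sum_{j\ge0}\delta_j\omega(2^{-j}).
\]
The bound on $\widehat W$ follows with $k=\phi'$. The bound on $\overline G$ follows from Lemma~\ref{lem:basic}(c), after setting $\widehat F_p(0)=F(p)$ and $\widehat F_p^\circ(0)=F^\circ(p)$. Finally, Lemma~\ref{lem:basic}(d) gives $\sum_j(j+1)^3\omega(2^{-j})\le C$ and $\omega(2^{-T})\le C\eps$. Minkowski's inequality yields the moment bound.
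\end{proof}

\subsection{The median cut}

We say that Algorithm~\ref{alg:median} \emph{succeeds} if both of the following hold. Each resulting piece $I'$, which is $I$ itself if there is no cut, satisfies $Q(I')\le Q(I)/2+3\eta$. A cut is made only if $Q(I)\ge\eta$.

\begin{lemma}[Median cut]\label{lem:median}
Algorithm~\ref{alg:median} fails with probability at most $3e^{-\ell}$. Its expected number of rounds is at most $C(\ell+\ell\eta^{-2}+\cH(I)\eta^{-3})$.
\end{lemma}

\begin{proof}
Each estimate is an average of independent variables in $[-2,2]$. By Hoeffding's inequality, the initial estimate is off by more than $\eta$ with probability at most $2e^{-\ell}$. Outside this event, a cut implies $Q(I)\ge\eta$, and no cut implies $Q(I)\le3\eta$.

Call a later step \emph{wrong} if $|\widehat D-D(p)|>\eta$. Given the past, this has probability at most $2e^{-5}$. Let $w_t$ be the number of wrong steps among the first $t$, and let $X=\sup_{t\ge0}(w_t-t/10)$. Since $1+2e^{-5}(e^2-1)\le e^{1/5}$, the process $\exp(2w_t-t/5)$ is a supermartingale. Hence $\Prob(X\ge s)\le e^{-2s}$.

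A step that is not wrong can only append a point of the interval $\{|D|\le3\eta\}$. If the output lies outside this interval, at least half of the entries come from wrong steps. Then $w_t\ge t/4+\ell/2$ at the last step, so $X\ge\ell/2$. This has probability at most $e^{-\ell}$. The two pieces created by a cut at $p$ have $Q$-increments $Q(I)/2\pm D(p)$, which proves the first claim.

Let $J=\{p\in I:|D(p)|\le\eta\}$ and $d=\log_2(|I|/|J|)$. If $Q(I)\le2\eta$, then $d=0$. Otherwise $\eta<1$ and $\int_J\bar f=Q(J)/2=\eta$. Jensen's inequality then gives
\[
d\log2=\log\frac{|I|}\eta+\log\frac\eta{|J|}\le\frac{|I|}\eta+\frac1\eta\int_J\bar f\log\bar f\le\frac{\cH(I)}\eta .
\]
Let $h_t$ be the length of the list after step $t$. Each halving multiplies the total weight by $3/4$, and only wrong steps reduce the weight on $J$. Thus $|J|2^{-w_t}\le|I|(3/4)^{t-h_t}$. Since $\log_2(4/3)\ge2/5$,
\[
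t-h_t\le\tfrac52(d+w_t)\le\tfrac52(d+X)+t/4 .
\]
If the search continues after step $t$, then $t-h_t>t/2-\ell$, so $t<4\ell+10(d+X)$. The expected number of steps is therefore at most $C(\ell+d)$. Each step takes at most $C(1+\eta^{-2})$ rounds, and the second claim follows.
\end{proof}

\subsection{The tree}

Let $\E'$ denote expectation given the block data, and let $\rho=\zeta/\eps\ge1$. Let $\cN_m$ be the set of level-$m$ nodes of the infinite tree. For $m\le m_T$, their intervals cover $[0,1]$ and have disjoint interiors. A node \emph{fails} if its median cut fails. For $x\in\cN_m$ with left endpoint $a_x$, define
\[
e_x=|\widehat g_x-\overline G(a_x)|,\qquad\sigma_x=\Bigl(U_x-\inf_{I_x}G-7\zeta\Bigr)_+ .
\]
Set $\chi_x=\eps_k$ if $k$ is the smallest level at which a strict ancestor of $x$ fails. If no strict ancestor fails, set $\chi_x=0$.

The block data and the data of the levels before $m$ determine $I_x$, $\sigma_x$ and $\chi_x$. Conditionally on these data, Hoeffding's inequality bounds the probability of $e_x>s$ by $2\exp(-2\ell_ms^2/\eps_m^2)$. Hence, under the same conditioning,
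\begin{equation}\label{eq:eval}
\E[e_x^4]\le C\eps_m^4,\qquad\E[(e_x-\eps_m)_+]\le\eps_me^{-\ell_m}.
\end{equation}

\begin{lemma}[Size of the nodes and of the levels]\label{lem:tree}
For $m\le m_T$ and $x\in\cN_m$,
\[
V(I_x)\le2\eps_m+6\zeta+\chi_x,\qquad\E'|\cN_m|\le C\rho^3/\eps_m .
\]
\end{lemma}

\begin{proof}
Let $m<m_T$ and $I_x=[a,b]$. If there is no smooth cut, then $W(I_x)\le\eps_m/2+2\zeta$. If there is one, its value of $W$ is within $2\zeta+2\omega(2^{-T})\le3\zeta$ of $\frac12(W(a)+W(b))$, by Lemmas~\ref{lem:query} and~\ref{lem:basic}(b). Each piece then has $W$-increment at most $W(I_x)/2+3\zeta$. By induction, $W(I_x)\le\eps_m+6\zeta$ at all levels $m\le m_T$.

If $\beta Q(I_x)\le\eps_m$ and $x$ does not fail, each child $I'$ satisfies $\beta Q(I')\le\eps_m/2+\eps_m/4=\eps_{m+1}$. Applying this down to the first failure gives $\beta Q(I_x)\le\eps_m+\chi_x$. This proves the first claim.

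If $\eps_m\ge8\zeta$, a smooth cut at level $m$ implies $W(I_x)\ge\eps_m/4$. So there are at most $8/\eps_m$ smooth cuts at that level. In any case there are at most $|\cN_m|$. The nodes that do not fail make at most $2/\eta\le12/\eps_m$ median cuts. Therefore
\[
\E'|\cN_{m+1}|\le2^{\I\{\eps_m<8\zeta\}}(1+3e^{-\ell_m})\,\E'|\cN_m|+20/\eps_m .
\]
At most $\log_{4/3}(8\rho)$ levels $m<m_T$ satisfy $\eps_m<8\zeta$, and $\sum_{m<m_T}e^{-\ell_m}\le1$. The product of the multipliers is thus at most $C\rho^3$. Summing the geometric series of the additive terms proves the second claim.
\end{proof}

\begin{lemma}[Moments of the slack]\label{lem:slack}
For $m\le m_T$ and $r\in\{1,4\}$,
\[
\E'\sum_{x\in\cN_m}\sigma_x^r\le C\rho^3\eps_m^{r-1},\qquad\E'\sum_{x\in\cN_m}\cH(I_x)\sigma_x^r\le C\cH_\nu\eps_m^r .
\]
For $m>m_T$, we have $\E'\sum_{x\in\cN_m}\sigma_x^4\le C\rho^3\eps_m^4/\eps$.
\end{lemma}

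\begin{proof}
The root has $\sigma_x\le1$. A node $x\in\cN_m$ with parent $y$ satisfies $U_x\le G(a_y)+\zeta+e_y+3\eps_{m-1}$. If $m>m_T$, then $I_x=\{a_y\}$, so $\sigma_x\le3\eps_{m-1}+e_y$. In this case $|\cN_m|=|\cN_{m_T}|$, and the last claim follows from \eqref{eq:eval} and Lemma~\ref{lem:tree}.

If $1\le m\le m_T$, Lemmas~\ref{lem:basic}(a) and~\ref{lem:tree} give
\[
\sigma_x\le5\eps_{m-1}+e_y+\chi_y\le5\eps_{m-1}+e_y+\chi_x .
\]
Each node has at most three children, and their weights $\cH(I_x)$ add up to its own weight. So \eqref{eq:eval} and Lemma~\ref{lem:tree} bound the contributions of the first two terms as claimed. For the third term, a level-$k$ node fails with conditional probability at most $3e^{-\ell_k}\le3e^{-3(m-k)}$, and it has at most $3^{m-k}$ descendants in $\cN_m$. Hence
\begin{align*}
\E'\sum_{x\in\cN_m}\chi_x^r&\le\sum_{k<m}3e^{-3(m-k)}3^{m-k}\eps_k^r\,\E'|\cN_k|\le C\rho^3\eps_m^{r-1},\\
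\E'\sum_{x\in\cN_m}\cH(I_x)\chi_x^r&\le\cH_\nu\sum_{k<m}3e^{-3(m-k)}\eps_k^r\le C\cH_\nu\eps_m^r .
\end{align*}
Both series are geometric, because $3(4/3)^3<e^3$ and $(4/3)^4<e^3$.
\end{proof}

\begin{lemma}[Optimism]\label{lem:optimism}
There is a random variable $\xi\ge0$ with $\E\xi\le C\eps$ such that every node $x$ selected by Algorithm~\ref{alg:main} satisfies
\[
G^\star-G(p)\le\xi+\sigma_x\qquad\text{for all }p\in I_x .
\]
\end{lemma}

\begin{proof}
The marginals have densities, so $V$ and $G$ are continuous, and $G$ has a maximizer $p^\star$. Define a path $x_0,x_1,\dots$ from the root. Up to level $m_T$ it takes the leftmost child containing $p^\star$, and afterwards it takes the only child. By Lemma~\ref{lem:tree}, for every $m\ge0$,
\[
G^\star-G(a_{x_m})\le2\eps_m+2\eps+6\zeta+\chi_{x_{m_T}}.
\]
Also $U_{x_{m+1}}\ge G(a_{x_m})-\zeta-e_{x_m}+3\eps_m$, and $U_{x_0}=1\ge G^\star$. Every node of the path thus has index at least $G^\star-\xi_0$, where
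\[
\xi_0=2\eps+7\zeta+\chi_{x_{m_T}}+\sum_{m\ge0}(e_{x_m}-\eps_m)_+ .
\]
The node $x_m$ is determined by the block data and the earlier levels. So Lemma~\ref{lem:median} and \eqref{eq:eval} give
$\E\xi_0\le C\eps+4\sum_m\eps_me^{-\ell_m}\le C\eps$.

At each selection, some node of the path has been created and is unprocessed. The selected node $x$ therefore has $U_x\ge G^\star-\xi_0$. By the definition of $\sigma_x$, we can take $\xi=\xi_0+7\zeta$.
\end{proof}

\subsection{Regret analysis}

Let $\Lambda=1+\beta^3\cH_\nu$ and $\bar\eps=\Lambda^{1/3}\eps$. Charge $\xi+\bar\eps$ to each of the $T$ rounds. The expected total charge is at most $C\Lambda^{1/3}T^{2/3}$. We bound the regret in excess of this charge, using
\begin{equation}\label{eq:trunc}
(\sigma-s)_+\le\min\{\sigma,\sigma^4/s^3\}\qquad(\sigma\ge0,\ s>0).
\end{equation}

\paragraph{Evaluations and median cuts.}
Let $\tau_x$ be the number of rounds of these two types at $x\in\cN_m$. Their prices lie in $I_x$, so each has excess at most $(\sigma_x-\bar\eps)_+$ by Lemma~\ref{lem:optimism}. Given the block data and the earlier levels, Lemma~\ref{lem:median} bounds the mean of $\tau_x$ by
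\[
C\ell_m\eps_m^{-2}+C\beta^3\cH(I_x)\eps_m^{-3}\,\I\{m<m_T\}.
\]
We sum over the whole infinite tree. By \eqref{eq:trunc} and Lemma~\ref{lem:slack},
\begin{align*}
\E'\sum_x\tau_x(\sigma_x-\bar\eps)_+
&\le C\rho^3\sum_{m\le m_T}\frac{\ell_m}{\eps_m^2}+C\Lambda\sum_{m<m_T}\min\Bigl\{\frac1{\eps_m^2},\frac{\eps_m}{\bar\eps^3}\Bigr\}+C\rho^3\sum_{m>m_T}\frac{\eps_m^2}{\eps^4}\\
&\le C\rho^3\eps^{-2}+C\Lambda\bar\eps^{-2}\le C(\rho^3+\Lambda^{1/3})T^{2/3}.
\end{align*}

\paragraph{Opening blocks.}
Fix a depth $j$. Nodes of level greater than $m_T$ only repeat an earlier query, so they open nothing. For any other node, all queries except at most $j+2$ lie in one interval of length at most $2^{-j}$. The node therefore opens at most $3(j+2)+4\le10(j+1)$ blocks of depth $j$.

Suppose that a block $J$ is opened by a query of the node $x$. Let $J^+$ be the closure of the union of $J$ and its neighboring blocks. The query lies in $I_x\cap J^+$. By Lemmas~\ref{lem:optimism} and~\ref{lem:basic}(a), each price in $J$ has excess at most
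\[
\sigma_x+V(J^+)\le(\sigma_x-2^{-j})_++2^{-j}+V(J^+).
\]
Over all $2^j$ blocks, the last two terms sum to at most $1+6=7$. By \eqref{eq:trunc} and Lemma~\ref{lem:slack},
\[
\E'\sum_{m\le m_T}\sum_{x\in\cN_m}(\sigma_x-2^{-j})_+\le C\rho^3\sum_{m\ge0}\min\{1,(2^j\eps_m)^3\}\le C\rho^3(j+1).
\]
Each block takes $n_j\le2n/(j+1)^4$ rounds and is opened at most once. Given the block data, the expected excess of all openings is thus at most
\[
C\rho^3\sum_jn_j(j+1)^2\le C\rho^3T^{2/3}.
\]
Since $\E\rho^3\le C$, the regret is at most $C\Lambda^{1/3}T^{2/3}\le CT^{2/3}(1+\beta\cH_\nu^{1/3})$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\subsection{An instance with a plateau}

\begin{lemma}[Plateau]\label{lem:plateau}
Let $B$ be uniform on $[0,1]$. There is a seller density $f_S$, supported on $[0,\frac35]$ and with values in $[\frac1{31},\frac{1000}\beta]$ there, such that every price in $[\frac12,\frac35]$ maximizes $G$.
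\end{lemma}

\begin{proof}
For $s\le p$, let $\Psi(p,s)=\int_0^{1-p}M(p-s,y)\dd y$. A seller density $f$, not necessarily normalized, gives the reward $G[f](p)=\int_0^p\Psi(p,s)f(s)\dd s$.

Start with $f=1$, and write $q=1-p$. By homogeneity,
\[
G[1]'(p)=\int_0^qM(p,y)\dd y-\int_0^pM(x,q)\dd x=\int_0^1\bigl(M(pq,tq^2)-M(pq,tp^2)\bigr)\dd t .
\]
This is nonnegative for $p\le\frac12$ and zero at $p=\frac12$. For $p\in[\frac12,\frac23]$, the inequality $H\ge0$ and Euler's identity give
\begin{align*}
G[1]''(p)&=\int_0^q\partial_1M(p,y)\dd y+\int_0^p\partial_2M(x,q)\dd x-2M(p,q)\\
&\le(q-2p)\,\partial_1M(p,q)+(p-2q)\,\partial_2M(p,q)\le0 .
\end{align*}
So $r=-G[1]'$ is continuous and nondecreasing on $[\frac12,\frac23]$, with $r(\frac12)=0$ and $r\le1$.

We now add sellers to cancel this decrease. For $\frac12\le s<p\le\frac23$, let
\[
\psi(p,s)=\partial_p\Psi(p,s)=\int_0^q\partial_1M(p-s,y)\dd y-M(p-s,q)\in[-1,\phi'(p-s)].
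\]
This function is nonincreasing in $p$. Indeed, concavity and $p-s\le q$ give
\[
\partial_p\psi=\int_0^q\partial_1^2M(p-s,y)\dd y-2\partial_1M(p-s,q)+\partial_2M(p-s,q)\le0 .
\]
Also $\Psi(p,p)=\beta q^2/2\ge\beta/18$. Consider the equation
\begin{equation}\label{eq:volterra}
\Psi(p,p)\mu(p)=r(p)-\int_{1/2}^p\psi(p,s)\mu(s)_+\dd s,\qquad\tfrac12\le p\le\tfrac23 .
\end{equation}
Dividing the right side by $\Psi(p,p)$ defines a map on continuous functions. In the norm $\sup_pe^{-zp}|\mu(p)|$, its Lipschitz constant is at most $\frac{18}\beta\int_0^1(1+\phi'(u))e^{-zu}\dd u$, which is below $1$ for large $z$. So \eqref{eq:volterra} has a continuous solution, and $\mu(\frac12)=0$.

This solution is nonnegative. Otherwise, take $p$ with $\mu(p)<0$, and let $p'<p$ be the last zero of $\mu$ before $p$. By the monotonicity of $r$ and $\psi$,
\[
\Psi(p,p)\mu(p)=r(p)-\int_{1/2}^{p'}\psi(p,s)\mu(s)_+\dd s\ge r(p')-\int_{1/2}^{p'}\psi(p',s)\mu(s)_+\dd s=0,
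\]
a contradiction. Extend $\mu$ by zero. Then \eqref{eq:volterra} says that $G[\mu]'=r$ on $[\frac12,\frac23]$. Hence $G[1+\mu]$ is constant there, equal to $g_0=G[1](\frac12)\le1$.

Let $f_0=(1+\mu)\I_{[0,3/5]}$. Then $G[f_0]\le g_0$ on $[0,\frac23]$, with equality on $[\frac12,\frac35]$. On $[\frac35,1)$, the function
\[
\frac{G[f_0](p)}{1-p}=\int_0^{3/5}\!\!\int_0^1M\bigl(p-s,t(1-p)\bigr)\dd t\,f_0(s)\dd s
\]
is positive and concave. So $G[f_0]$ is log-concave there. Since $G[f_0](\frac23)\le G[f_0](\frac35)$, we get $G[f_0]\le g_0$ on $[\frac23,1]$ as well.

It remains to normalize. For $s\le\frac35$, we have $\Psi(\frac23,s)\ge\int_0^{1/3}\sqrt{y/15}\dd y\ge\frac1{31}$. As $G[f_0](\frac23)\le1$, this gives $\frac35\le\int f_0\le31$. Then \eqref{eq:volterra} gives $\mu\le\frac{18}\beta(1+31)$ on $[\frac12,\frac35]$. Take $f_S=f_0/\int f_0$.
\end{proof}

\subsection{Needles and decoys}

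Let $F,F^\circ,G$ refer to the instance of Lemma~\ref{lem:plateau}. Set $A(p)=\int_0^pF$ and $A^\circ(p)=\int_p^1F^\circ$. On $[\frac12,\frac{11}{20}]$,
\begin{equation}\label{eq:ranges}
\tfrac1{62}\le F\le1-\tfrac1{620},\qquad\tfrac9{20}\le F^\circ\le\tfrac12,\qquad AA^\circ\ge\tfrac1{248}\cdot\tfrac1{10}=:c_1 .
\end{equation}
Let $\gamma=c_1/20$ and $c_0=\gamma/2$. If $\log L\le C_1\beta^{-3}$ for a fixed universal $C_1$, the theorem follows from \eqref{eq:old}. So we assume $\log L>C_1\beta^{-3}$, with $C_1$ large. Set
\[
N=\lfloor\sqrt L\rfloor\ge2^{32},\qquad K=\Bigl\lceil\max\Bigl\{\Bigl(\frac{256\,T}{\log N}\Bigr)^{1/3},\,(c_0\lambda)^{-1/\lambda}\Bigr\}\Bigr\rceil,\qquad w=\frac1{20K},\qquad\eta=\frac w{31}.
\]
Then $w\le\gamma$ and $\omega(2w)\le\beta\bigl((1+c_0\lambda)^{1/\lambda}-1\bigr)\le\gamma\beta$.

Split $[\frac12,\frac{11}{20})$ into $K$ cells of length $w$, with centers $z_1,\dots,z_K$. In cell $i$, split the interval of length $\gamma\beta w$ centered at $z_i$ into $N$ equal \emph{slots}, and choose one slot $\theta_i$. To \emph{modify} the cell, remove seller mass $\eta A(z_i)$ and buyer mass $\eta A^\circ(z_i)$, uniformly over the cell. Spread the seller mass uniformly over one half of the slot $\theta_i$, and the buyer mass over the other half. The cell is a \emph{needle} if the sellers get the left half, and a \emph{decoy} otherwise. The new densities are nonnegative, and they are at most $CN/\beta\le L$ when $C_1$ is large.

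\begin{lemma}[Reward margin]\label{lem:margin}
Suppose that cell $i$ is a needle and all other cells are decoys. Then every price outside the slot $\theta_i$ is suboptimal by at least $c_1\beta\eta/2$.
\end{lemma}

\begin{proof}
Let $\widetilde G$ be the new reward, and let $e,e^\circ$ be the changes in $F,F^\circ$. These changes vanish outside the cells. On cell $j$,
\[
e=\eta A(z_j)(u_j^S-u_j),\qquad e^\circ=-\eta A^\circ(z_j)(u_j^B-u_j),
\]
where $u_j,u_j^S,u_j^B$ are the distribution functions of the uniform laws on the cell and on the sellers' and buyers' half-slots.

Both changes are at most $\eta$ in absolute value. Their integrals over a whole cell are at most $\eta\gamma\beta w$ in absolute value, because the three laws have means within $\gamma\beta w$ of each other. So their integrals over any interval of length $s$ are at most $\eta(\min\{s,2w\}+\gamma\beta s)$ in absolute value. Writing a nonincreasing $k\le\phi'$ as $\int_0^\infty\I\{k>t\}\dd t$, we obtain
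\[
\|e(p-\cdot)\|,\ \|e^\circ(p+\cdot)\|\le\eta\bigl(\omega(2w)+\gamma\beta\bigr)\le2\gamma\beta\eta .
\]
By Lemma~\ref{lem:basic}(c), $\widetilde G-G$ is within $4\gamma\beta\eta$ of $\beta(eA^\circ+e^\circ A)$. The functions $A$ and $A^\circ$ are $1$-Lipschitz. Hence, up to an error of at most $5\gamma\beta\eta=c_1\beta\eta/4$, the difference $\widetilde G-G$ equals zero outside the cells, and equals
\[
\beta\eta A(z_j)A^\circ(z_j)(u_j^S-u_j^B)
\]
on cell $j$. This expression is zero outside the chosen slots and nonpositive on decoys. At the midpoint of the needle's slot it is at least $c_1\beta\eta$, and that point maximizes $G$. The claim follows.
\end{proof}

\subsection{The information bound}

The first two bounds of \eqref{eq:ranges} hold in all modified instances, because mass moves only within cells. At any price, two instances have acceptance probabilities within $\eta=1/(620K)$ of each other. The KL divergence between Bernoulli laws of means $u$ and $v$ is at most $(u-v)^2/(v(1-v))$. So the feedback of one round has divergence at most $700\eta^2\le K^{-2}$.

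Fix a strategy, and draw $\theta_1,\dots,\theta_K$ independently and uniformly. Let $\Prob^-$ be the joint law of the slots and the run when all cells are decoys. Let $T_i$ be the number of prices posted in cell $i$, and fix $i$ with $\E^-T_i\le T/K$. Define $\Prob^+$ by making cell $i$ a needle, and $\Prob^0$ by leaving cell $i$ unmodified. The other cells remain decoys, and $\theta_i$ is still drawn under $\Prob^0$. Let $T_\ast$ be the number of prices posted in the slot $\theta_i$. Set
\[
t_0=\min\{T/2,K^2/8\},\qquad t_1=8T/K,\qquad E=\{T_\ast>t_0\},\qquad E'=E\cap\{T_i\le t_1\}.
\]

Under $\Prob^0$, the run is independent of $\theta_i$. By Markov's inequality and the choice of $K$,
\[
\Prob^0(E')\le\frac{t_1}{Nt_0}\le\frac{\max\{16,\frac14\log N\}}N\le N^{-1/2}.
\]
Stop the run when the strategy chooses a price that would make $T_i$ exceed $t_1$, before the feedback is revealed. The event $E'$ is determined by the slots and this stopped history. The feedback laws under $\Prob^-$ and $\Prob^0$ differ only in cell $i$. By the chain rule, the stopped laws have divergence at most $t_1/K^2\le\frac1{32}\log N$. Data processing gives
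\[
\Prob^-(E')\log\frac1{\Prob^0(E')}\le\frac{\log N}{32}+\log2\le\frac{\log N}{16}.
\]
So $\Prob^-(E')\le1/8$. Since $\Prob^-(T_i>t_1)\le1/8$, we get $\Prob^-(E)\le1/4$.

The feedback laws under $\Prob^-$ and $\Prob^+$ differ only in the slot $\theta_i$. Stop in the same way when $T_\ast$ would exceed $t_0$. The stopped laws determine $E$ and have divergence at most $t_0/K^2\le1/8$. By Pinsker's inequality, $\Prob^+(E)\le1/4+1/4=1/2$.

Outside $E$, at least $T/2$ prices miss the needle's slot. By Lemma~\ref{lem:margin}, the expected regret under $\Prob^+$ is at least
\[
\frac{c_1\beta\eta T}8\ge c\,\frac{\beta T}K\ge c\,\beta\min\bigl\{T^{2/3}\log^{1/3}L,\ (c_0\lambda)^{1/\lambda}T\bigr\}.
\]
Some choice of the slots gives at least this regret. Combining with \eqref{eq:old} proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:linear}}\label{app:linear}

\subsection{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}

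We use the following facts from \citet[Chapters~2, 6 and~7, in particular Theorems~6.2 and~7.3]{SSV12}. A \emph{complete Bernstein function} has the form $a+bz+\int_0^\infty(1-e^{-zt})m(t)\dd t$, with $a,b\ge0$ and $m$ completely monotone. Its derivative is completely monotone. A nonnegative function on $(0,\infty)$ is of this form if it extends holomorphically to $\mathbb C\setminus(-\infty,0]$ and the extension maps the upper half-plane into itself. A positive constant plus the Laplace transform of a locally integrable, completely monotone function is a Stieltjes function. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function.

\paragraph{Step 1: the law of $\Xi$.}
If $\operatorname{Im}z>0$, then $\arg(1+z^\lambda)\in(0,\lambda\pi)$. So $\phi$ is a complete Bernstein function. Extend $\phi$ by zero to the negative axis, so that $\mathrm d\phi=\beta\delta_0+\phi'(x)\dd x$. The Laplace transform $\mathcal L$ of $\mathrm d\phi$ is a Stieltjes function, with $\mathcal L(0+)=\infty$ and $\mathcal L(\infty)=\beta$. Hence $\beta/\mathcal L(z)=\int_0^\infty(1-e^{-zt})q(t)\dd t$ for a nonincreasing probability density $q$ on $(0,\infty)$. Equivalently,
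\begin{equation}\label{eq:renewal}
\mathrm d\phi=\beta\delta_0+q*\mathrm d\phi .
\end{equation}
Let $X,X'$ be independent with density $q$. By \eqref{eq:renewal}, $\phi(x)-\E\phi(x-X)=\beta$ for $x\ge0$. The left side is at least $\phi(x)\Prob(X>x)$, and $\E\phi(x-X)\ge\beta\Prob(X\le x)$. Therefore
\begin{equation}\label{eq:Xtail}
\Prob(X>x)\le\frac\beta{\phi(x)}\le\frac\beta{\sqrt x},\qquad\Prob(X\le x)\le\frac{\omega(x)}\beta .
\end{equation}
Let $\Xi$ have the symmetric density
\[
\varpi(t)=q(|t|)-\int_0^\infty q(|t|+y)q(y)\dd y .
\]
This function is nonnegative because $q$ is nonincreasing. It equals the sum of the densities of $X'$ and $-X$ minus the density of $X'-X$, so it has integral $1$. The bound on $\Prob(\Xi\in J)$ follows from $\varpi(t)\le q(|t|)$ and \eqref{eq:Xtail}. For every bounded measurable $f$, the same description of $\varpi$ gives
\begin{equation}\label{eq:WH}
f(x)-\E f(x+\Xi)=\Gamma(x)-\E\Gamma(x+X'),\qquad\text{where }\Gamma(y)=f(y)-\E f(y-X).
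\end{equation}

For $s>0$, we have $q(s)\le\frac2s\Prob(X>s/2)\le2\sqrt2\,\beta s^{-3/2}$. Splitting the next integral at $y=s$ and using \eqref{eq:Xtail}, we obtain
\[
\Prob(\Xi>s)=\Prob(s<X\le s+X')=\int_0^\infty q(s+y)\Prob(X'\ge y)\dd y\le2\beta\sqrt s\,q(s)+\frac{\beta^2}s .
\]
Together with $\Prob(\Xi>s)\le\Prob(X>s)$, this yields
\begin{equation}\label{eq:Xitail}
\Prob(\Xi>s)\le\min\bigl\{7\beta^2/s,\ \beta/\sqrt s\bigr\}.
\end{equation}

The inequality of the lemma is trivial unless a trade with positive surplus $d\le1$ occurs. Let $g(y)=M(y,d-y)$ on $[0,d]$, and $g=0$ elsewhere. By symmetry, it suffices to prove $g(x)-\E g(x+\Xi)\le C\beta^2$ for $0\le x\le d/2$. Write $g=f-e$, where $f(y)=M(\min\{y,d\},d)$ for $y\ge0$ and $f(y)=0$ for $y<0$.

\paragraph{Step 2: the function $f$.}
On $[0,d]$ we have $\mathrm df=r\,\mathrm d\phi$, where
\[
r(0)=d,\qquad r(y)=\Bigl(\frac{M(y,d)}{M(y,1)}\Bigr)^{1-\lambda}\quad(0<y\le d).
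\]
The function $r$ is nondecreasing, because $(y^\lambda+d^\lambda)/(y^\lambda+1)$ is nondecreasing and $r(0+)=d^{1-\lambda}\ge d$. Define $\Gamma$ from $f$ as in \eqref{eq:WH}. It is nonnegative, because $f$ is nondecreasing. It is absolutely continuous on $[0,d]$, and \eqref{eq:renewal} gives, almost everywhere on this interval,
\[
\Gamma'(y)=r(y)\phi'(y)-\int_{[0,y)}q(y-t)r(t)\dd\phi(t)\ge r(y)\Bigl(\phi'(y)-\int_{[0,y)}q(y-t)\dd\phi(t)\Bigr)=0 .
\]
Moreover,
\[
\Gamma(x)=\int_{[0,x]}\Prob(X>x-t)r(t)\dd\phi(t)\le r(d)\bigl(\phi(x)-\E\phi(x-X)\bigr)=\beta r(d).
\]
If $X'\le d/2$, then $\Gamma(x+X')\ge\Gamma(x)$. So \eqref{eq:WH} and \eqref{eq:Xtail} give
\[
f(x)-\E f(x+\Xi)\le\Gamma(x)\Prob(X'>d/2)\le\frac{2\beta^2r(d)}{\phi(d)}=2\beta^2\Bigl(\frac d{\phi(d)^2}\Bigr)^{1-\lambda}\phi(d)^{-\lambda}\le4\beta^2 .
\]

\paragraph{Step 3: the remainder $e$.}
By homogeneity, $e(y)=d\,e_1(y/d)$, where $e_1$ is the remainder for $d=1$. It takes values in $[0,1]$ and vanishes on $(-\infty,0]$. Let $\vartheta(z)=\partial_2M(z,1)=\frac12\phi(z)^{1-\lambda}$ for $z\ge0$. This function is concave, nondecreasing and at most $\phi$. For $0<y\le3/4$,
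\[
e_1(y)=M(y,1)-M(y,1-y)=y\,a(y),\qquad a(y)=\int_0^1\vartheta\Bigl(\frac y{1-ty}\Bigr)\dd t .
\]
The argument of $\vartheta$ is at least $y$, and its first two derivatives in $y$ are at most $16$ and $128$. Hence $a'\le16\vartheta'$ and $a''\le128\vartheta'$, so $e_1''=2a'+ya''\le128\vartheta'$. At $0$, the derivative $e_1'$ jumps by $\vartheta(0)$. By concavity of $\vartheta$,
\[
e_1'(y_2)-e_1'(y_1)\le128\,\vartheta(y_2-y_1)\qquad\text{for all nonzero }y_1<y_2\le3/4 .
\]
For $0\le y\le1/2$ and $0<t\le1/4$, it follows that
\[
e_1(y+t)+e_1(y-t)-2e_1(y)\le128\int_0^t\phi(2s)\dd s\le256\int_0^{\min\{t,1\}}\phi(s)\dd s .
\]
The final bound also holds for $t>1/4$, because the left side is at most $2$ and $\int_0^{1/4}\phi\ge1/12$. Rescale by $d$ and integrate against $\varpi$. Using $\phi=\omega+\beta$ and \eqref{eq:Xitail},
\[
\E e(x+\Xi)-e(x)\le256\int_0^d\phi(s/d)\,\Prob(\Xi>s)\dd s\le256\,\beta^2\Bigl(7\int_0^1\frac{\omega(u)}u\dd u+2\Bigr).
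\]
The last integral is at most $36$ by Lemma~\ref{lem:basic}(d). Adding Steps~2 and~3 proves the lemma. \qed

\subsection{The upper bound}\label{app:rounding}

Fix $\nu\in\cD_\infty$. Let $N\ge2$ be the smallest integer such that $h=1/N$ satisfies $\omega(2h)\le\beta^3$. By Lemma~\ref{lem:basic}(d), $\log N\le C\log^2(2/\beta)$, so $\beta^3\log N\le C$.

Partition $[0,1]$ into intervals $J_1,\dots,J_{N-1}$ of length at most $2h$, with $kh\in J_k$. On $J_k$ we have $G\le G(kh)+V(J_k)$, and $G$ vanishes outside $[0,1]$. By Lemma~\ref{lem:smooth}, $\Prob(p+\Xi\in J_k)\le2\beta^2$, and for every $p\in[0,1]$,
\begin{equation}\label{eq:grid}
G(p)\le\sum_k\Prob(p+\Xi\in J_k)\bigl(G(kh)+V(J_k)\bigr)+C\beta^2\le\max_{0<k<N}G(kh)+C\beta^2 .
\end{equation}

Run Algorithm~\ref{alg:main} with the following interface. When it asks for a price $p$, post a random neighboring grid point $P\in\{0,h,\dots,1\}$ with mean $p$. Return the observed bits, except that $Y$ is replaced by $0$ if $P=0$, and $Z$ is replaced by $0$ if $P=1$. The returned bits have means $\widetilde F(p)$ and $\widetilde F^\circ(p)$. These functions interpolate the grid values of $F$ and $F^\circ$ linearly, except that $\widetilde F(0)=\widetilde F^\circ(1)=0$. They define a product law in $\cD_N$, whose reward we call $\widetilde G$. The two returned bits may be dependent, which the proof of Theorem~\ref{thm:upper} allows. So the requested prices have regret at most $CT^{2/3}$ with respect to $\widetilde G$.

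Both $F(P-u)$ and $\widetilde F(p-u)$ lie between $F(p-u-h)$ and $F(p-u+h)$. By Lemma~\ref{lem:basic}(b), $\|F_P-\widetilde F_p\|\le\omega(2h)\le\beta^3$, and the same holds for the buyer. Also $\E F(P)\ge\widetilde F(p)$ and $\E F^\circ(P)\ge\widetilde F^\circ(p)$, with equality at interior grid points. Lemma~\ref{lem:basic}(c) therefore gives
\[
\E G(P)\ge\widetilde G(p)-2\beta^3,\qquad\widetilde G(kh)\ge G(kh)-2\beta^3\quad(0<k<N).
\]
With \eqref{eq:grid}, the true regret is at most $CT^{2/3}+C\beta^2T$.

\subsection{A needle of height \texorpdfstring{$\beta^2$}{beta squared}}

Extend $M$ by zero when either argument is negative.

\begin{lemma}[Needle]\label{lem:needle}
There is a probability measure $\mu$ on $[0,1]$ such that
$g(t)=\iint M(x+t,y-t)\,\mu(\mathrm dx)\mu(\mathrm dy)$
satisfies $g(t)\le g(0)-\beta^2/32$ for all $t\ne0$.
\end{lemma}

\begin{proof}
For a finite measure $\mu$ on $[0,1]$, let $\Phi_\mu(x)=\int M(x,y)\mu(\mathrm dy)$. Let $\mathcal K\mu$ be the restriction to $[0,1]$ of the measure $\mathrm d\Phi_\mu$, including its atom at $0$. The map $\mathcal K$ is linear and does not increase total mass. So we can normalize $\sum_{k\ge0}8^{-k}\mathcal K^k\delta_1$ to obtain a probability measure with
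\[
\mu=\kappa\delta_1+\tfrac18\mathcal K\mu,\qquad\kappa\ge\tfrac78,\qquad\kappa^2\ge\tfrac34 .
\]
Write $\Phi=\Phi_\mu$. The function $g$ is even, it vanishes for $|t|>1$, and $g(0)\ge\kappa^2$. It remains to treat $0<t\le1$.

By \eqref{eq:rep}, the extended $M$ is the distribution function of a positive measure on $[0,\infty)^2$. Hence $M(x+t,y-t)+M(x,y)\le M(x+t,y)+M(x,y-t)$. Integrating gives
\begin{equation}\label{eq:second}
g(t)-g(0)\le\int\bigl(\Phi(x+t)+\Phi(x-t)-2\Phi(x)\bigr)\mu(\mathrm dx).
\end{equation}

We first integrate against $\mathcal K\mu$. Let $\Pi=\mathrm d\Phi\otimes\mathrm d\Phi$. The only atom of $\mathrm d\Phi$ is at $0$, so the integral equals
\[
\Pi\{x\le1,\ x<y\le x+t\}-\Pi\{y\le1,\ x\le y<x+t\}=\Pi\{x\le1<y\le x+t\}-\Phi(0)^2 .
\]
We have $\Phi(0)\ge\kappa\beta$. By \eqref{eq:marginal}, $\Phi'\le\phi'$. Thus $\Phi'\le1/2$ on $[1,\infty)$, and $\Phi(1)-\Phi(1-s)\le(1-\beta)s$ for $0\le s\le1$, by concavity of $\phi$. The integral against $\mathcal K\mu$ is therefore at most $\frac{1-\beta}4t^2-\frac34\beta^2$.

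We next evaluate the integrand of \eqref{eq:second} at $x=1$. Each $M(\cdot,y)$ is concave on $[0,\infty)$, so we may keep only the part $\kappa\phi$ of $\Phi$. By homogeneity, $-\phi''(x)=H(x,1)/x\ge H(1,1)=\frac{1-\lambda}4$ on $(0,1]$. So the value at $x=1$ is at most $-\kappa(1-\lambda)t^2/8$. Altogether,
\[
8\bigl(g(t)-g(0)\bigr)\le\Bigl(\frac{1-\beta}4-\frac34(1-\lambda)\Bigr)t^2-\frac34\beta^2 .
\]
Finally, $1-2\beta\le\min\{1,(1-\lambda)/\lambda\}\le2(1-\lambda)$, and so
\[
\frac{1-\beta}4-\frac{\beta^2}2=\frac{(1-2\beta)(1+\beta)}4\le\frac34(1-\lambda).
\]
The coefficient of $t^2$ is thus at most $\beta^2/2$, which gives $8(g(t)-g(0))\le-\beta^2/4$.
\end{proof}

\subsection{The lower bound}

Let $h=4/L\le1/3$, with $h=0$ if $L=\infty$. Let $X,X'\sim\mu$, and let $E,E'$ be uniform on $[0,h]$, all independent. For $\theta\in[\frac13,\frac23]$, set
\[
S=\theta-\frac{X+E}4,\qquad B=\theta+\frac{X'+E'}4 .
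\]
This instance belongs to $\cD_L$. With $t=4(p-\theta)$, its reward is $G(p)=\frac14\E M(X+E+t,X'+E'-t)$. In particular, $G(\theta)\ge g(0)/4$.

If $t>h$, then $t'=t-E'>0$, and \eqref{eq:marginal} gives
\[
M(X+E+t,X'+E'-t)\le M(X+t',X'-t')+\omega(2h).
\]
The case $t<-h$ is symmetric. By Lemma~\ref{lem:needle}, every price with $|p-\theta|>h/4$ is suboptimal by at least $\frac14\bigl(\beta^2/32-\omega(2h)\bigr)$.

Draw $\theta$ uniformly. Once its random seed is fixed, a strategy can post at most $4^T$ different prices over all feedback sequences. It therefore comes within $h/4$ of $\theta$ with probability at most $\frac32h4^T$.

For $L=\infty$, this gives $R^\star_\lambda(T,\infty)\ge\beta^2T/128$. For $\log L\ge C_0T$, we may assume $\beta^2\ge T^{-1/3}$, since otherwise \eqref{eq:old} suffices. When $C_0$ is large, $\frac32h4^T\le\frac12$, and Lemma~\ref{lem:basic}(d) gives $\omega(2h)\le T^{-1/3}/64\le\beta^2/64$. The regret is then at least $\beta^2T/512$. Combining these bounds with \eqref{eq:old} and Appendix~\ref{app:rounding} proves Theorem~\ref{thm:linear}. \qed

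\end{document}
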